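# A short proof of partial recovery in the non-uniform Hypergraph Stochastic Block Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dumitriu, Wang and Zhu showed that a spectral algorithm recovers the communities of a non-uniform Hypergraph Stochastic Block Model (HSBM) with bounded expected degrees, up to an error that is exponentially small in the signal-to-noise ratio. We give a short, self-contained proof of this guarantee, using one deterministic spectral algorithm for every number of communities. The proof also improves the exponent and gives weak consistency without an upper bound on the signal-to-noise ratio.

The algorithm has two steps: (1) Spectral partition: set aside a small set of vertices and approximate the communities from a regularized adjacency matrix of the rest; (2) Correction: classify the vertices set aside by a weighted vote. The main ingredient is a direct proof that the regularized adjacency matrix concentrates. It replaces the Kahn–Szemerédi discrepancy argument by one Chernoff bound and one union bound.

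## 1 Introduction

Community detection asks for a partition of a network into groups of similarly connected vertices. Its standard benchmark is the stochastic block model [HLL83], surveyed in [Abb18]. When interactions involve more than two vertices and vary in size, the natural analogue is the non-uniform HSBM of Ghoshdastidar and Dukkipati [GD17]. We are concerned with two goals, each to be met with high probability.

1. **Partial recovery:** classify correctly a prescribed fraction of every community.
2. **Weak consistency:** misclassify only $o(N)$ of the $N$ vertices.

Dumitriu, Wang and Zhu [DWZ] achieved the first goal at bounded expected degree and the second at slowly growing degree, extending the work of Chin, Rao and Vu [CRV15] on graphs. Their proof combines a Kahn–Szemerédi bound on the adjacency matrix with several random splittings of the vertices and hyperedges. The purpose of this paper is to reach their conclusions by a much shorter route.

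### 1.1 Non-uniform hypergraph stochastic block model

**Definition 1.1 (Non-uniform HSBM).** Fix $K\ge2$ and a finite set $\mathcal L$ of integers $\ell\ge 2$, with largest element $L$. The vertex set $V=[N]$ is divided into unknown communities $V_1,\dots,V_K$ of size $n=N/K$. For each $\ell\in\mathcal L$ we are given $a_\ell\ge b_\ell\ge0$. Each $\ell$-subset of $V$ is a hyperedge of $H$ with probability $a_\ell/\binom{N-1}{\ell-1}$ if it lies inside a community, and with probability $b_\ell/\binom{N-1}{\ell-1}$ otherwise. All these choices are independent.

### 1.2 Main results

**Definition 1.2 ($\gamma$-correctness).** A partition $\widehat V_1,\dots,\widehat V_K$ is *$\gamma$-correct* if, after renumbering, $|V_k\cap\widehat V_k|\ge\gamma n$ for every $k$.

**Definition 1.3.** With all sums over $\ell\in\mathcal L$, put
$$
d=\sum_\ell(\ell-1)a_\ell,\qquad
\lambda=\sum_\ell(\ell-1)K^{1-\ell}(a_\ell-b_\ell),\qquad
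D=\sum_\ell K^{1-\ell}\big(\sqrt{a_\ell}-\sqrt{b_\ell}\big)^2 .
$$
We always assume $d>0$. The signal-to-noise ratio and the rate constant of [DWZ] are
$$
\mathrm{SNR}_{\mathcal L}(K)=\frac{\lambda^2}{\sum_\ell(\ell-1)\big[K^{1-\ell}(a_\ell-b_\ell)+b_\ell\big]},
\qquad
C_{\mathcal L}(K,\nu)=\frac{[\nu^{L-1}-(1-\nu)^{L-1}]^2}{8(L-1)^2}\cdot
\begin{cases}1,&K=2,\\ 4^{-L},&K\ge3.\end{cases}
$$

The following hypothesis is that of [DWZ], without their lower bound on $d$.

**Assumption 1.4.** The parameters $a_\ell,b_\ell$ do not depend on $N$, and for a given $\nu\in(1/K,1)$,
$$
\sum_\ell(\ell-1)(a_\ell-b_\ell)\ \ge\ C_\nu\sqrt d\,K^{L-1}g,
\qquad
g=\begin{cases}8,&K=2,\\ \sqrt{\log(K/(1-\nu))},&K\ge3.\end{cases}
$$

Here $C_\nu$ is a sufficiently large constant. We may take $C_\nu=16C_0L^4\sqrt{\log(6/(1-\nu))}$ with $C_0=10^8$, which does not depend on $K$. No constant has been optimized.

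#### 1.2.1 Partial recovery

Our algorithm is as follows. Its two subroutines are given in Section 4.

> **Algorithm 1: Partition**
>
> **Data:** $H$, $K$, $\{a_\ell\}$, $\{b_\ell\}$, and $\delta\in(0,1)$. Set $\varepsilon=\delta^2/(400L)$ and $T=\lceil 2K/\varepsilon^2\rceil$.
>
> 1. Split $V$, in any fixed way, into $T$ *folds* whose sizes differ by at most one.
> 2. For each fold $Y$, run **Algorithm 2 (Spectral Partition)** on the hyperedges that avoid $Y$, obtaining sets $S^Y_1,\dots,S^Y_K\subset V\setminus Y$.
> 3. Let $Y_1$ be the first fold. Renumber the sets of every other fold $Y$ so that $|S_k^Y\cap S_k^{Y_1}|>n/2$ for all $k$.
> 4. For each fold $Y$, run **Algorithm 3 (Correction)** to assign the vertices of $Y$.
>
> **Result:** $\widehat V_1,\dots,\widehat V_K$. If step 2 does not return $K$ sets, or step 3 is impossible, the result is arbitrary.

**Theorem 1.5.** *Let $K\ge2$, $\nu\in(1/K,1)$, $\rho=\exp(-C_{\mathcal L}(K,\nu)\,\mathrm{SNR}_{\mathcal L}(K))$ and $\gamma=\max\{\nu,\,1-K\rho\}$. Under Assumption 1.4 and for all large $N$, Algorithm 1 with $\delta=1/2$ outputs a $\gamma$-correct partition with probability at least $1-N^{-2}$.*

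This contains the guarantees of both main theorems of [DWZ]. For $K\ge3$ the value of $\gamma$ is theirs, and for $K=2$ they have $1-4\rho$ in place of $1-2\rho$. Their theorems are phrased for two particular algorithms, which we replace rather than reanalyze. Algorithm 1 takes the same input and has the same $O(N^3)$ running time for fixed model parameters.

We deduce Theorem 1.5 from a stronger statement, in which $a_\ell$ and $b_\ell$ may depend on $N$.

**Theorem 1.6.** *Let $\delta\in(0,1)$, and suppose that*
$$
\lambda\ \ge\ C_0L^4\delta^{-4}\sqrt d. \tag{1.1}
$$
*If $N\ge N_0(K,L,\delta)$, then with probability at least $1-N^{-2}$ the output of Algorithm 1 satisfies, after renumbering,*
$$
|V_k\setminus\widehat V_k|\ \le\ 2Kn\,\mathrm e^{-(1-\delta)D}+3T\log N\qquad\text{for all }k\in[K].
$$

#### 1.2.2 Weak consistency

**Corollary 1.7.** *Fix $K$ and $\mathcal L$. If $\mathrm{SNR}_{\mathcal L}(K)\to\infty$, then for large $N$, with probability at least $1-N^{-2}$, Algorithm 1 with $\delta=1/2$ misclassifies $o(N)$ vertices.*

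The corresponding statement in [DWZ] also assumes $\mathrm{SNR}_{\mathcal L}(K)=o(\log N)$.

### 1.3 Comparison with existing results

The scheme of regularizing, computing eigenvectors and then voting is that of [CRV15, DWZ]. So is the idea of forming candidate sets from the largest coordinates of a vector and testing their edge density. Our proof departs from [DWZ] in three places.

The first is concentration. The $O(\sqrt d)$ bound for a regularized random graph is due to Feige and Ofek [FO05], who used the method of Kahn and Szemerédi [FKS89]. That method separates light from heavy pairs, proves a discrepancy property, and sums the heavy pairs by a case analysis. The hypergraph version in [DWZ] follows it and imports the last two steps from [CGJ18]. Recent refinements [Tik26, ZZ26] keep the light–heavy split, while [LLV17] uses Grothendieck–Pietsch factorization instead. Our proof needs none of these tools. We borrow two devices found in Bilu and Linial [BL06]: rounding to signed powers of two, and using degrees to handle coordinates of very different sizes. The second is already present in [FKS89]. What we have not seen elsewhere is the treatment of all remaining pairs by a Chernoff parameter that grows with the level of the smaller coordinate.

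The second is the spectral step. We subtract the known background density, so that the matrix is close to an orthogonal projection. Markov's inequality then suffices to count the deleted vertices, and the rounding analysis takes a few lines.

The third is the correction step. We use the cross-validation scheme of Lei and Zhu [LZ17], with label matching by overlap and a likelihood-type vote as in Gao, Ma, Zhang and Zhou [GMZZ17]. The votes within a fold are conditionally independent. This removes the red–blue coloring, the random vertex splittings, the merging stage and the separate binary case. Weighting the vote removes the hyperedge selection step.

Other results concern different regimes or models. The exponent $D$ is asymptotically the Chernoff–Hellinger divergence that Dumitriu and Wang [DW] identify as optimal when the degrees diverge. Fernandez, Stephan and Zhu [FSZ26] achieve detection in the non-uniform HSBM down to the Kesten–Stigum bound. For graphs, Guédon and Vershynin [GV16] obtain partial recovery from a semidefinite program and Grothendieck's inequality, with a polynomial error rate. Dharmawan and Chin [DC26] study the two-block algorithm of [CRV15] without its correction step. Zhou [Zho26] obtains oracle rates for graphs of diverging degree.

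### 1.4 Organization of the paper

Section 2 fixes notation and compares the parameters. Section 3 states the concentration theorem, which is proved in Appendix A. Section 4 gives the two subroutines, and Section 5 proves their correctness and the main results. Apart from elementary inequalities, we use only Weyl's eigenvalue inequality and the volume bound for nets.

## 2 Preliminaries

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\langle Q,W\rangle=\sum_{u,v}Q_{uv}W_{uv}$. The matrix $W_I$ is obtained from $W$ by setting to zero all rows and columns outside $I$.

**Definition 2.1 (Adjacency matrix).** For $u\ne v$, let $A_{uv}$ be the number of hyperedges containing both $u$ and $v$, and let $A_{uu}=0$. Put $\mathrm{row}(u)=\sum_vA_{uv}$.

In the HSBM, and in each of its induced sub-hypergraphs,
$$
\mathbb EA_{uv}\le\sum_\ell\binom{N-2}{\ell-2}\frac{a_\ell}{\binom{N-1}{\ell-1}}=\frac d{N-1},
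\qquad \mathbb E\,\mathrm{row}(u)\le d. \tag{2.1}
$$
The communities are encoded by the orthogonal projection $P=\frac1n\sum_k\mathbf 1_{V_k}\mathbf 1_{V_k}^{\mathsf T}$, which has rank $K$.

**Lemma 2.2.** *We have $\lambda^2/d\le\mathrm{SNR}_{\mathcal L}(K)\le K^{L-1}\lambda^2/d$ and $\mathrm{SNR}_{\mathcal L}(K)\le2(L-1)D$.*

*Proof.* Let $s_\ell=K^{1-\ell}(a_\ell-b_\ell)+b_\ell$. The first claim follows from $K^{1-L}a_\ell\le s_\ell\le a_\ell$. Since $2K^{1-\ell}\le1$, we also have $K^{1-\ell}(a_\ell+b_\ell)\le s_\ell$. By Cauchy–Schwarz,
$$
\lambda^2\le D\sum_\ell(\ell-1)^2K^{1-\ell}\big(\sqrt{a_\ell}+\sqrt{b_\ell}\big)^2\le2(L-1)D\sum_\ell(\ell-1)s_\ell. \qquad\square
$$

## 3 Spectral norm concentration

This section and Appendix A apply to any random hypergraph on $N\ge2$ vertices whose hyperedges have sizes between $2$ and $L$ and appear independently. Let $\xi_e$ be the indicator of the hyperedge $e$, let $p_e=\mathbb E\xi_e$, and let $W=A-\mathbb EA$.

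**Theorem 3.1.** *Let $\Delta>0$ satisfy $\mathbb EA_{uv}\le\Delta/N$ for all $u,v$, and let $I=\{u:\mathrm{row}(u)\le\Delta\}$. For every $s>0$, with probability at least $1-N^{-s}$,*
$$
\|W_I\|\le12(s+11)L^2\sqrt\Delta .
$$

With $\Delta$ a multiple of $d$, this is the regularized concentration theorem of [DWZ], up to the value of the constant. Its only probabilistic input is the following Chernoff bound.

**Lemma 3.2.** *If $Q$ is a fixed matrix with entries in $[-1,1]$ and $\theta\ge0$, then*
$$
\log\mathbb E\exp\Big(\frac{\theta\langle Q,W\rangle}{L^2}\Big)\le\frac{\mathrm e^{\theta}}{L^2}\sum_{u,v}Q_{uv}^2\,\mathbb EA_{uv}.
$$

*Proof.* Let $q_e=L^{-2}\sum Q_{uv}$, where the sum is over ordered pairs of distinct vertices of $e$. Then $|q_e|\le1$ and $L^{-2}\langle Q,W\rangle=\sum_eq_e(\xi_e-p_e)$. By independence, $1+x\le \mathrm e^x$, and the power series of the exponential, the left side is at most
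$$
\sum_ep_e\big(\mathrm e^{\theta q_e}-1-\theta q_e\big)\le\mathrm e^\theta\sum_ep_eq_e^2 .
$$
Cauchy–Schwarz gives $q_e^2\le L^{-2}\sum Q_{uv}^2$, summed over the same pairs. Finally, $\sum_{e\supset\{u,v\}}p_e=\mathbb EA_{uv}$ for $u\neq v$. $\square$

The idea behind Theorem 3.1 is to group the terms of $x^{\mathsf T}Wx$ by the size $2^j$ of the smaller coordinate. The $j$-th group depends only on the coordinates of size at least $2^j$. After normalization, its variance carries a factor $4^{-j}$, which lets us take $\theta=j+1$ in Lemma 3.2. This value of $\theta$ is large enough to pay for a union bound over those coordinates.

## 4 Algorithm blocks

Fix a fold $Y$ and put $Z=V\setminus Y$. Let $H[Z]$ consist of the hyperedges contained in $Z$. Throughout Sections 4 and 5, $N$ is large in terms of $K$, $L$ and $\delta$. In particular $|Y|\le\varepsilon^2n$ and $|Z|\ge n$. Note also that $\varepsilon\le1/800$.

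Fix once and for all an $\varepsilon$-net $\mathcal N$ of the unit ball of $\mathbb R^K$, with at most $(3/\varepsilon)^K$ points. All choices in Algorithm 2 are made by fixed rules, so its output is a function of $H[Z]$.

> **Algorithm 2: Spectral Partition**
>
> **Data:** $H[Z]$ and the parameters.
>
> 1. Let $A$ be the $N\times N$ adjacency matrix of $H[Z]$. Put
> $$\Delta=\frac{4d}{\varepsilon^2},\qquad I=\{u\in Z:\mathrm{row}(u)\le\Delta\},\qquad \beta=\sum_\ell\binom{|Z|-2}{\ell-2}\frac{b_\ell}{\binom{N-1}{\ell-1}}.$$
> 2. Set $M_{uv}=(A_{uv}-\beta)/\lambda$ for distinct $u,v\in I$, and $M_{uv}=0$ otherwise. Let the columns of $U\in\mathbb R^{N\times K}$ be orthonormal eigenvectors for the $K$ largest eigenvalues of $M$.
> 3. For each $y\in\sqrt n\,U\mathcal N$, let $S$ consist of the $n$ vertices of $Z$ on which $y$ is largest. *Accept* $S$ if $\mathbf 1_S^{\mathsf T}M\mathbf 1_S\ge(1-5\varepsilon)n$.
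>
> **Result:** a maximal family of accepted sets whose pairwise intersections have size at most $n/2$.

Say that $S$ has *type $k$* if $|S|=n$ and $|S\setminus V_k|\le9\varepsilon n$. Two sets of the same type share at least $(1-18\varepsilon)n$ vertices, and two sets of different types share at most $18\varepsilon n$. Hence, for sets $S,S'$ that have types,
$$
|S\cap S'|>n/2\iff S\text{ and }S'\text{ have the same type}. \tag{4.1}
$$

**Lemma 4.1.** *Under (1.1), with probability at least $1-2N^{-3}$, Algorithm 2 returns exactly $K$ sets, one of each type.*

The vote uses likelihood weights, adjusted for the errors in these sets. Put $\eta=9L\varepsilon=(3\delta/20)^2$ and
$$
a'_\ell=a_\ell-\eta(a_\ell-b_\ell),\qquad b'_\ell=b_\ell+\eta(a_\ell-b_\ell),\qquad w_\ell=\tfrac12\log(a'_\ell/b'_\ell)\ge0,
$$
with $w_\ell=0$ when $a_\ell=b_\ell$. For $v\in Y$ and $S\subset Z$, define
$$
\mathrm{score}(v,S)=\sum_{e\,:\ v\in e,\ e\setminus\{v\}\subset S}w_{|e|}\,\xi_e .
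$$

> **Algorithm 3: Correction**
>
> **Data:** $H$, the fold $Y$, the sets $S_1^Y,\dots,S_K^Y$, and the weights $w_\ell$.
>
> **Result:** each $v\in Y$ is placed in $\widehat V_k$ for a $k$ that maximizes $\mathrm{score}(v,S_k^Y)$.

**Lemma 4.2.** *Let $v\in Y\cap V_k$. Let $S,S'\subset Z$ be fixed sets, where $S$ has type $k$ and $S'$ has another type. Then*
$$
\mathbb P\big(\mathrm{score}(v,S')\ge\mathrm{score}(v,S)\big)\le\mathrm e^{-(1-\delta)D}.
$$

Neither $T$ nor $|\mathcal N|$ depends on $N$. Apart from reading the hyperedges, the running time of Algorithm 1 is therefore dominated by $T$ eigendecompositions, and is $O(N^3)$.

## 5 Algorithm's correctness

### 5.1 Spectral Partition: Proof of Lemma 4.1

We first show that $M$ is close to $P$. The rest of the argument is deterministic.

**Lemma 5.1.** *Under (1.1), $\|M-P\|\le4\varepsilon$ with probability at least $1-2N^{-3}$.*

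*Proof.* Let $W=A-\mathbb EA$, where $A$ is the adjacency matrix of $H[Z]$, and write $M=\lambda^{-1}W_I+B$.

*The noise.* By (2.1), Theorem 3.1 applies to $H[Z]$ with our $\Delta$ and $s=3$. With probability at least $1-N^{-3}$,
$$
\frac{\|W_I\|}{\lambda}\le\frac{336L^2\sqrt d}{\varepsilon\lambda}\le\varepsilon,
$$
where the last step uses (1.1) and $336\cdot400^2\le C_0$.

*The deleted vertices.* Since $\lambda\le d$, (1.1) implies $d\ge1$. Apply Lemma 3.2 with $\theta=1$ and $Q_{uv}=\mathbf 1\{u\in V_k\}$. By (2.1) and Markov's inequality,
$$
\mathbb P\Big(\sum_{u\in V_k}\mathrm{row}(u)>4dn\Big)\le\exp\big(-(3-\mathrm e)dn/L^2\big)\le N^{-3}/K .
$$
Outside these $K$ events, at most $4dn/\Delta=\varepsilon^2n$ vertices of each community have row sum above $\Delta$. Thus $|V_k\setminus I|\le2\varepsilon^2n$ for every $k$.

*The signal.* Let $u,v\in Z$ be distinct. If they lie in different communities, then $\mathbb EA_{uv}=\beta$. If both lie in $V_k$, then with $n_k=|V_k\cap Z|$,
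$$
\mathbb EA_{uv}-\beta=\alpha_k:=\sum_\ell\binom{n_k-2}{\ell-2}\frac{a_\ell-b_\ell}{\binom{N-1}{\ell-1}}
=\frac{1+o(1)}n\sum_\ell(\ell-1)K^{1-\ell}(a_\ell-b_\ell)\Big(\frac{n_k}n\Big)^{\ell-2}.
$$
The $o(1)$ is uniform in $a_\ell,b_\ell$, because all terms are nonnegative. As $1-\varepsilon^2\le n_k/n\le1$, we get $|n\alpha_k/\lambda-1|\le L\varepsilon^2\le\varepsilon$.

It follows that $B-P$ is block diagonal, with one block for each community. In the $k$-th block, the entries indexed by distinct $u,v\in I$ have modulus at most $\varepsilon/n$. The other entries equal $-1/n$, and there are at most $4\varepsilon^2n^2+n$ of them. So each block has squared Frobenius norm at most $5\varepsilon^2+1/n\le9\varepsilon^2$. Hence $\|B-P\|\le3\varepsilon$. $\square$

*Proof of Lemma 4.1.* Suppose that $\|M-P\|\le4\varepsilon$. For every $n$-set $S$,
$$
\Big|\mathbf 1_S^{\mathsf T}M\mathbf 1_S-\frac1n\sum_k|S\cap V_k|^2\Big|\le4\varepsilon n. \tag{5.1}
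$$

*Every accepted set has a type.* If $S$ is accepted, then (5.1) gives
$$
\max_k|S\cap V_k|\ge\frac1n\sum_k|S\cap V_k|^2\ge(1-9\varepsilon)n .
$$

*Every type is accepted.* Let $f=\mathbf 1_{V_k}$. Since $Pf=f$, we have $\|Mf-f\|\le4\varepsilon\sqrt n$. By Weyl's inequality, all but the $K$ largest eigenvalues of $M$ are at most $4\varepsilon\le1/2$. Therefore $\|f-UU^{\mathsf T}f\|\le8\varepsilon\sqrt n$, and some $y\in\sqrt n\,U\mathcal N$ satisfies $\|y-f\|\le9\varepsilon\sqrt n$.

The set $S$ formed from $y$ minimizes $\|\mathbf 1_S-y\|$ among the $n$-subsets of $Z$. Compare it with an $n$-subset $S^*$ of $Z$ containing $V_k\cap Z$, for which $\|\mathbf 1_{S^*}-f\|^2\le2|Y|\le2\varepsilon^2n$. This gives
$$
\|\mathbf 1_S-f\|\le\|\mathbf 1_{S^*}-f\|+2\|y-f\|\le20\varepsilon\sqrt n .
$$
So $|S\setminus V_k|\le200\varepsilon^2n$, and $S$ has type $k$. Moreover $|S\cap V_k|^2/n\ge(1-400\varepsilon^2)n\ge(1-\varepsilon)n$, so $S$ is accepted by (5.1).

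By (4.1), a maximal family as in Algorithm 2 contains exactly one set of each type. $\square$

**Remark 5.2.** The size of the net is exponential in the fixed number $K$. This can be avoided at the cost of a factor $16K$ in (1.1). Use $\varepsilon/(4\sqrt K)$ in place of $\varepsilon$ when defining $T$ and $\Delta$, so that Lemma 5.1 gives $\|M-P\|\le\varepsilon/\sqrt K$. The matrix $\widehat M=UU^{\mathsf T}M$ then satisfies $\|\widehat M-P\|_F^2\le2K(2\varepsilon/\sqrt K)^2=8\varepsilon^2$. Hence each $\mathbf 1_{V_k}$ is within $3\varepsilon\sqrt n$ of a column of $n\widehat M$, and these columns can replace the net.

### 5.2 Correction: Proof of Lemma 4.2

Let $\kappa_\ell=\binom n{\ell-1}/\binom{N-1}{\ell-1}$. A uniformly random $(\ell-1)$-subset of $S$ fails to lie in $V_k$ with probability at most $9(\ell-1)\varepsilon\le\eta$. A uniformly random $(\ell-1)$-subset of $S'$ lies in $V_k$ with probability at most $9\varepsilon\le\eta$. So the expected number of $\ell$-hyperedges counted in $\mathrm{score}(v,S)$ is at least $\kappa_\ell a'_\ell$, and the expected number counted in $\mathrm{score}(v,S')$ is at most $\kappa_\ell b'_\ell$.

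Let $X=\mathrm{score}(v,S')-\mathrm{score}(v,S)$. We use $\log\mathbb E\,\mathrm e^{t\xi_e}\le p_e(\mathrm e^t-1)$ with $t=\pm w_{|e|}$. A hyperedge counted in both scores cancels from $X$. Including it in both terms below only increases the bound, because $\mathrm e^w+\mathrm e^{-w}\ge2$. Hence
$$
\log\mathbb E\,\mathrm e^X\le\sum_\ell\kappa_\ell\Big[b'_\ell(\mathrm e^{w_\ell}-1)+a'_\ell(\mathrm e^{-w_\ell}-1)\Big]
=-\sum_\ell\kappa_\ell\Big(\sqrt{a'_\ell}-\sqrt{b'_\ell}\Big)^2 .
$$

Put $r_\ell=\sqrt{a_\ell}-\sqrt{b_\ell}$. Concavity of the square root gives $\sqrt{a'_\ell}\ge\sqrt{a_\ell}-\eta r_\ell$. Also
$$
b'_\ell=b_\ell+2\eta\sqrt{b_\ell}\,r_\ell+\eta r_\ell^2\le\big(\sqrt{b_\ell}+\sqrt\eta\,r_\ell\big)^2 .
$$
Therefore $\sqrt{a'_\ell}-\sqrt{b'_\ell}\ge(1-2\sqrt\eta)r_\ell=(1-0.3\delta)r_\ell$. For large $N$ we have $\kappa_\ell\ge(1-0.4\delta)K^{1-\ell}$. We conclude that $\mathbb P(X\ge0)\le\mathbb E\,\mathrm e^X\le\mathrm e^{-(1-\delta)D}$. $\square$

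### 5.3 Proof of Theorem 1.6

Fix a fold $Y$, and condition on a value of $H[Z]$ for which the conclusion of Lemma 4.1 holds. Call $v\in Y\cap V_k$ *bad* if the returned set of type $k$ does not score strictly higher than all the other returned sets. This notion does not depend on how the sets are numbered.

The scores of $v$ involve only hyperedges $e$ with $e\cap Y=\{v\}$. These families of hyperedges are disjoint for different $v$, and none of their members lies in $Z$. So the vertices of $Y$ are bad independently of one another. By Lemma 4.2, each is bad with probability at most $p:=K\mathrm e^{-(1-\delta)D}$. The number $R$ of bad vertices in $Y\cap V_k$ thus satisfies $\mathbb E\,\mathrm e^R\le\exp(2p|Y\cap V_k|)$, and
$$
R\le2p|Y\cap V_k|+3\log N \tag{5.2}
$$
with conditional probability at least $1-N^{-3}$.

By a union bound, the conclusion of Lemma 4.1 and the bound (5.2) hold for all folds and communities, except with probability $T(K+2)N^{-3}\le N^{-2}$. In that case (4.1) shows that step 3 of Algorithm 1 gives sets of the same type the same number. So, up to one global renumbering, only bad vertices are misclassified. Summing (5.2) over the $T$ folds proves the theorem. $\square$

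### 5.4 Proof of Theorem 1.5

Assumption 1.4 gives $\lambda\ge C_\nu g\sqrt d$, where $g\ge1$. Hence (1.1) holds with $\delta=1/2$. Since $D$ does not depend on $N$, Theorem 1.6 shows that for large $N$, with probability at least $1-N^{-2}$, the misclassified fraction of each community is at most $3K\mathrm e^{-D/2}$.

By Lemma 2.2 and the choice of $C_\nu$,
$$
D\ge\frac{C_\nu^2g^2}{2L}\ge4g^2\log\frac6{1-\nu}\ge2\log\frac{3K}{1-\nu}.
$$
For $K\ge3$, the last step uses $K/(1-\nu)\ge3$. It follows that $3K\mathrm e^{-D/2}\le1-\nu$.

We also have $3K/(1-\nu)\ge9$, so $3\mathrm e^{-D/4}\le1$. Lemma 2.2 and $C_{\mathcal L}(K,\nu)\le1/(8(L-1)^2)$ give
$$
C_{\mathcal L}(K,\nu)\,\mathrm{SNR}_{\mathcal L}(K)\le D/4. \tag{5.3}
$$
Hence $3K\mathrm e^{-D/2}\le K\mathrm e^{-D/4}\le K\rho$. The misclassified fraction is therefore at most $\min\{1-\nu,K\rho\}=1-\gamma$. $\square$

**Remark 5.3.** The algorithms of [DWZ] begin by selecting a subset of $\mathcal L$ that maximizes the signal-to-noise ratio. Deleting hyperedge sizes can only decrease $D$, so (5.3) remains true with any subset of $\mathcal L$ on its left side. Theorem 1.5 therefore also holds with the rate of the selected subset. If Assumption 1.4 is known only for that subset, one runs Algorithm 1 on the corresponding sub-hypergraph.

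### 5.5 Proof of Corollary 1.7

By Lemma 2.2, $\mathrm{SNR}_{\mathcal L}(K)\to\infty$ implies $\lambda^2/d\to\infty$ and $D\to\infty$. So (1.1) holds for large $N$, and the bound of Theorem 1.6 is $o(N)$. $\square$

## Appendix A. Proof of Theorem 3.1

### A.1 Discretization

Let $m=\lceil\log_4N\rceil$, and let $\mathcal X$ be the set of $x\in\{0,\pm1,\pm2,\pm4,\dots,\pm2^m\}^N$ with $\|x\|^2\le5N$. We may assume that $I$ is nonempty. Choose $y$ supported on $I$ with $\|y\|^2=N$ and $|y^{\mathsf T}Wy|=N\|W_I\|$.

For $u\in I$, let $r_u$ be the least of $1,2,4,\dots$ that is at least $|y_u|$. Then $r_u\le2^m$ and $r_u^2\le1+4y_u^2$. Since $W$ has zero diagonal, $y^{\mathsf T}Wy$ is affine in each coordinate. We can therefore move the coordinates $y_u$, $u\in I$, one at a time to $r_u$ or $-r_u$ without decreasing $|y^{\mathsf T}Wy|$. This produces $x\in\mathcal X$, supported on $I$, with
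$$
N\|W_I\|\le|x^{\mathsf T}Wx|. \tag{A.1}
$$
Call a pair $(u,v)$ with $x_ux_v\ne0$ *far* if $\max(|x_u|,|x_v|)>\sqrt\Delta\,\min(|x_u|,|x_v|)$, and *near* otherwise.

### A.2 Contribution from far pairs

A far pair satisfies $|x_ux_v|\le(x_u^2+x_v^2)/\sqrt\Delta$. For $u\in I$ we have $\sum_v|W_{uv}|\le\mathrm{row}(u)+\mathbb E\,\mathrm{row}(u)\le2\Delta$. Hence
$$
\Big|\sum_{\text{far}}W_{uv}x_ux_v\Big|\le\frac2{\sqrt\Delta}\sum_{u\in I}x_u^2\sum_v|W_{uv}|\le20N\sqrt\Delta. \tag{A.2}
$$

### A.3 Contribution from near pairs

For $0\le j\le m$, let $\mathcal X_j$ be the set of $z\in\mathcal X$ whose nonzero entries all have modulus at least $2^j$. For $z\in\mathcal X_j$, define a cost and a matrix by
$$
c(z)=\sum_{u:\,z_u\ne0}\big(1+\log_2|z_u|\big),
$$
$$
Q_j(z)_{uv}=\frac{z_uz_v}{4^j\sqrt\Delta}\;\mathbf 1\Big\{\min(|z_u|,|z_v|)=2^j,\ \ \max(|z_u|,|z_v|)\le2^j\sqrt\Delta\Big\}.
$$
Let $x^{(j)}\in\mathcal X_j$ be obtained from $x$ by setting its entries of modulus less than $2^j$ to zero. Grouping the near pairs by their smaller coordinate gives
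$$
\sum_{\text{near}}W_{uv}x_ux_v=\sqrt\Delta\sum_{j=0}^m4^j\big\langle Q_j(x^{(j)}),W\big\rangle. \tag{A.3}
$$

**Lemma A.1.** *Let $t=(s+2)\log N$. With probability at least $1-N^{-s}$, for all $0\le j\le m$ and all $z\in\mathcal X_j$,*
$$
(j+1)\,\big|\langle Q_j(z),W\rangle\big|\le L^2\big(10\,c(z)+8^{-j}N+t\big).
$$

*Proof.* Fix $j$ and $z$, and write $Q=Q_j(z)$. Its entries lie in $[-1,1]$. At most $c(z)$ coordinates of $z$ have modulus $2^j$, so
$$
\sum_{u,v}Q_{uv}^2\,\mathbb EA_{uv}\le\frac\Delta N\cdot2\sum_{u:\,|z_u|=2^j}\ \sum_v\frac{z_v^2}{4^j\Delta}\le10\cdot4^{-j}c(z).
$$
Apply Lemma 3.2 to $\pm Q$ with $\theta=j+1$. Since $L\ge2$, the logarithm of the exponential moment is at most $\frac{10}{4}\mathrm e^{j+1}4^{-j}c(z)\le7c(z)$. By Markov's inequality, the stated bound fails for this $(j,z)$ with probability at most $2\exp(-3c(z)-8^{-j}N-t)$.

The cost is a sum over coordinates, so
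$$
\sum_{z\in\mathcal X_j}\mathrm e^{-3c(z)}\le\Big(1+2\sum_{h\ge j}\mathrm e^{-3(h+1)}\Big)^N\le(1+8^{-j})^N\le\exp(8^{-j}N).
$$
The total failure probability is thus at most $2(m+1)\mathrm e^{-t}\le N^{-s}$. $\square$

### A.4 Summation over the levels

Work on the event of Lemma A.1. The numbers $\omega_j=4^j/(j+1)$ at least double at each step, so $\sum_{j\le h}\omega_j\le2\omega_h$. A coordinate with $|x_u|=2^h$ contributes $h+1$ to $c(x^{(j)})$ when $j\le h$, and nothing otherwise. Its total contribution to $\sum_j\omega_jc(x^{(j)})$ is therefore at most $2(h+1)\omega_h=2x_u^2$. Using also $4^m\le4N$ and $m+1\ge\log_4N$, we obtain
$$
\sum_{j=0}^m\omega_j\,c(x^{(j)})\le10N,\qquad
\sum_{j=0}^m\omega_j\,8^{-j}N\le2N,\qquad
\sum_{j=0}^m\omega_j\,t\le\frac{8Nt}{\log_4N}\le12(s+2)N .
$$
By Lemma A.1, the sum (A.3) has modulus at most $(126+12s)L^2N\sqrt\Delta$. Combining this with (A.1), (A.2) and $20\le5L^2$ gives
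$$
\|W_I\|\le(131+12s)L^2\sqrt\Delta\le12(s+11)L^2\sqrt\Delta. \qquad\square
$$
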